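\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ocK}{\overline{\cK}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Wdl}{\mathsf{Wdl}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Sem}{\mathsf{Sem}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\twoCat}{2\text{-}\mathsf{Cat}}
\newcommand{\mm}{\mathbf m}
\newcommand{\jj}{\mathbf j}
\newcommand{\MM}{\mathbf M}
\newcommand{\ol}{\overline}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title{On the associativity of weak wreath products}
\author{Claude}
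\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm proved that the weak wreath product of monads is associative when the
monads are related by weak distributive laws, in the sense of Street, which
satisfy the Yang-Baxter equation. We strengthen this theorem in two ways.
First, we construct a strict 2-monad on $\twoCat$ whose iterated
multiplication restricts to B\"ohm's iterated weak wreath product. This answers
a question left open in her work. It also proves associativity, for any number
of monads, when the Yang-Baxter equation and one of the two multiplicativity
axioms hold only after composition with an idempotent. Second, we show that if
those axioms hold exactly, then no compatibility with the units is needed: the
weak wreath product still exists, it is associative, and it is a corner of the
non-unital composite. Either result extends Goy's associativity theorem for
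Garner's weak distributive laws from three monads to any number. Examples show
that neither result contains the other.
\end{abstract}
\maketitle

\section*{Introduction}

A distributive law is a monad in the 2-category $\Mnd(\cK)$ of monads, and
composition along it is the multiplication of a 2-monad $\Mnd$ on the
2-category $\twoCat$ of 2-categories \cite{Beck,Street:ftm}. This explains the
theorem of Eugenia Cheng \cite{Cheng}: if several monads are related by
distributive laws satisfying the Yang-Baxter equation, then their composite
does not depend on the bracketing.

In \cite{Bohm:iter}, Gabriella B\"ohm extended Cheng's theorem to the weak
distributive laws of Stefaan Caenepeel and Erwin De Groot \cite{CDG} and Ross
Street \cite{Street:wdl}. She organized $(n+1)$-tuples of monads into
2-categories $\Wdl^{(n)}(\ocK)$, defined 2-functors $C_k$ which multiply two
neighbours, and proved that all $n$-fold composites of them agree
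\cite[Theorem 2.10]{Bohm:iter}. Her proof is a direct computation. She points
out that no 2-monad was known whose multiplication accounts for the $C_k$.

Since then, Richard Garner \cite{Garner} has drawn attention to a different
weakening, in which one of Beck's unit axioms is kept and the other is deleted.
For these laws, Alexandre Goy \cite{Goy} proved associativity for three monads,
assuming the Yang-Baxter equation. Quentin Aristote \cite{Aristote} showed that
this equation fails in basic examples, although in one of them a law still
lifts in a weaker sense. Sufficient conditions for forming a weak crossed
product of three factors were given by Fern\'andez Vilaboa, Gonz\'alez
Rodr\'iguez and Rodr\'iguez Raposo \cite{FGR}.

Our purpose is to supply the missing 2-monad, and to prove associativity under
hypotheses weaker than those of both \cite{Bohm:iter} and \cite{Goy}.

In Section \ref{sec:prelim} we describe two 2-categories $\W_\pi(\cK)$ and
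$\W_\iota(\cK)$. They are B\"ohm's $\Mnd^\pi(\cK)$ and $\Mnd^\iota(\cK)$ from
\cite{Bohm:wtm}, with the demimonads of \cite{BLS} admitted as 0-cells. In
Section \ref{sec:monad} we prove that $\W_\pi$ and $\W_\iota$ are strict
2-monads on $\twoCat$ (Theorem \ref{thm:monad}). Hence every 0-cell of
$\W_\pi^{n+1}(\cK)$ has an associative product. In such a 0-cell, the laws of
Street and of Garner may be mixed, and both the Yang-Baxter equation and one
multiplicativity axiom are required only up to an idempotent. The $C_k$ are
restrictions of the multiplication of $\W_\pi$ up to an explicit isomorphism,
and their $n$-fold composites are restrictions of its iterate on the nose
(Theorem \ref{thm:compare}). The product of two monads used here goes back to
\cite[Section 2]{Bohm:wtm}. The 2-category $\mathsf{EM}^w(\cK)$ of that paper,
which has different 2-cells, was characterized by B\"ohm, Lack and Street
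\cite{BLS} as a bicategorical free completion when idempotent 2-cells split.
Our construction splits no idempotents, which is what makes it strict.

In Section \ref{sec:nounit} we keep the two multiplicativity axioms and the
Yang-Baxter equation, and discard all conditions on the units. It is well known
that the composite 1-cell then has an associative multiplication, see e.g.\
\cite{JLPV}; Cirio and Pagani \cite{CP} determined when it has a unit, for two
algebras. We show that it always has a distinguished idempotent, that the
corner at this idempotent inherits laws with the remaining monads, and that the
resulting product of monads is associative (Theorem \ref{thm:nounit}).

Section \ref{sec:ex} contains examples. One of them is covered by Section
\ref{sec:monad} only, and another by Section \ref{sec:nounit} only. We make no
claim about weakening the axioms in both ways at once.

\section{Preliminaries on weak laws and weak morphisms}\label{sec:prelim}

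We write horizontal composition in a 2-category $\cK$ as juxtaposition and
vertical composition as a dot; juxtaposition binds more tightly. A 1-cell and
its identity 2-cell have the same symbol. The interchange law is used without
mention.

\begin{para}{\bf Demimonads.}\label{p:demi}
The local idempotent closure $\ocK$ has the 0-cells of $\cK$. Its 1-cells are
pairs $(v,\ol v)$ with $\ol v:v\to v$ idempotent, and its 2-cells
$(v,\ol v)\to(w,\ol w)$ are those $\omega:v\to w$ with
$\ol w.\omega=\omega=\omega.\ol v$. A 2-functor $F$ induces a 2-functor $\ol F$
between the closures.

A \emph{demimonad} in $\cK$ is a monad in $\ocK$ \cite{BLS}. It amounts to a
1-cell $t:A\to A$, an associative $\mu:tt\to t$ and $\eta:1\to t$ such that
$$
\ol t:=\mu.\eta t=\mu.t\eta,\qquad \ol t.\eta=\eta,\qquad \ol t.\mu=\mu .
$$
The multiplication determines the unit. Indeed, if $\eta'$ is another one, then
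$\eta'=\mu.\eta'\eta'$ is fixed by $\ol t$, so $\eta'=\mu.\eta\eta'$; and
symmetrically $\eta=\mu.\eta\eta'$.
\end{para}

\begin{para}{\bf Three kinds of law.}\label{p:laws}
For monads $s$ and $t$ on $A$, call $\lambda:ts\to st$ a \emph{multiplicative
law} if
\begin{equation}\label{eq:mult}
\lambda.\mu_ts=s\mu_t.\lambda t.t\lambda,\qquad
\lambda.t\mu_s=\mu_st.s\lambda.\lambda s .
\end{equation}
It is a \emph{Street law} \cite[Proposition 2.2]{Street:wdl} if moreover the
2-cells
\begin{equation}\label{eq:LR}
L:=s\mu_t.\lambda t.\eta_tst,\qquad R:=\mu_st.s\lambda.st\eta_s
\end{equation}
are equal; their common value is an idempotent $\ol\lambda$. A multiplicative
law is a \emph{Garner law} \cite{Garner} if $\lambda.t\eta_s=\eta_st$. Both
kinds are called weak distributive laws in the literature. For a family
$\lambda_{i,j}:s_js_i\to s_is_j$, $0\le i<j\le n$, the Yang-Baxter equation is
\begin{equation}\label{eq:YB}
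s_i\lambda_{j,k}.\lambda_{i,k}s_j.s_k\lambda_{i,j}=
\lambda_{i,j}s_k.s_j\lambda_{i,k}.\lambda_{j,k}s_i\qquad(i<j<k).
\end{equation}
\end{para}

\begin{para}{\bf B\"ohm's iteration.}\label{p:bohm}
We recall \cite[Paragraph 2.1 and Theorem 2.6]{Bohm:iter}. The 0-cells of
$\Wdl^{(n)}(\ocK)$ are monads $s_0,\dots,s_n$ in $\ocK$ with Street laws
satisfying \eqref{eq:YB}. A 1-cell is a 1-cell $(v,\ol v)$ of $\ocK$ with monad
morphism structures $\xi_i:s'_iv\to vs_i$ in $\ocK$ such that
\begin{equation}\label{eq:wdl1}
v\lambda_{i,j}.\xi_js_i.s'_j\xi_i=
v\ol\lambda_{i,j}.\xi_is_j.s'_i\xi_j.\lambda'_{i,j}v\qquad(i<j).
\end{equation}
The 2-cells are those of $\ocK$ which are monad transformations for each $i$.

For $1\le k\le n$, abbreviate $s=s_{k-1}$, $t=s_k$, $\lambda=\lambda_{k-1,k}$
and put
\begin{equation}\label{eq:complaws}
\Theta_i:=\lambda_{i,k-1}t.s\lambda_{i,k}\quad(i<k-1),\qquad
\Lambda_j:=s\lambda_{k,j}.\lambda_{k-1,j}t\quad(j>k).
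\end{equation}
The 2-functor $C_k:\Wdl^{(n)}(\ocK)\to\Wdl^{(n-1)}(\ocK)$ replaces $s$ and $t$
by the monad $(st,\ol\lambda)$ with multiplication $\mu_s\mu_t.s\lambda t$. The
new laws are $\Theta_i.\ol\lambda s_i$ and $\Lambda_j.s_j\ol\lambda$. In a
1-cell it replaces $\xi_{k-1}$ and $\xi_k$ by
$v\ol\lambda.\xi_{k-1}t.s'\xi_k$. All other data are unchanged.
\end{para}

\begin{para}{\bf Actions and weak morphisms.}\label{p:act}
An \emph{action} of a demimonad $(A,t)$ is a 1-cell $x:X\to A$ with a 2-cell
$a_x:tx\to x$ such that $a_x.ta_x=a_x.\mu x$ and $a_x.\ol tx=a_x$. (These are
the demiactions of \cite{BLS}; compare the semialgebras of \cite{Garner}.) The
2-cell $e_x:=a_x.\eta x$ is idempotent and $e_x.a_x=a_x=a_x.te_x$.

A 2-cell $f:x\to y$ between actions is \emph{linear} if $a_y.tf=f.a_x$; then
$e_y.f=f.e_x$. If $x$ is an action then so is $xz$, via $a_xz$, for any 1-cell
$z$ into $X$. We always regard $t$, and hence $tz$, as an action via $\mu$.
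Both $e_x:x\to x$ and $a_x:tx\to x$ are linear.

A \emph{weak morphism} $(v,\xi):(A,t)\to(A',t')$ consists of $v:A\to A'$ and
$\xi:t'v\to vt$ with
$$
v\mu.\xi t.t'\xi=\xi.\mu'v,\qquad \xi.\ol{t'}v=\xi .
$$
Then $\xi$ factors through $v\mu$, so $v\ol t.\xi=\xi$. Weak morphisms compose
as $(v'v,v'\xi.\xi'v)$, with identities $(1,\ol t)$. A weak morphism takes a
$t$-action $x$ to the $t'$-action $vx$ with $a_{vx}:=va_x.\xi x$, and it takes
linear 2-cells to linear ones. It is determined by the action $vt$, because
\begin{equation}\label{eq:recover}
\xi=a_{vt}.t'v\eta .
\end{equation}

We say that $f:x\to y$ is of \emph{type} $\pi$ if $e_y.f$ is linear, and of
\emph{type} $\iota$ if $f.e_x$ is linear. Explicitly, these conditions are
\begin{equation}\label{eq:adm}
(\pi)\quad a_y.tf=e_y.f.a_x,\qquad\qquad(\iota)\quad f.a_x=a_y.t(f.e_x).
\end{equation}
From now on one of the two types is fixed, and the 2-cells of that type are
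called \emph{admissible}. Linear 2-cells are admissible. For any $f:x\to y$ we
put
$$
f^\sharp:=e_y.f.e_x ,
$$
and $vf^\sharp$ means $v(f^\sharp)$.
\end{para}

\begin{lemma}\label{lem:rules}
Let $f:x\to y$ and $g:y\to z$ be admissible, and let $v,w:(A,t)\to(A',t')$ be
weak morphisms.
\begin{enumerate}
\item $f^\sharp$ is linear. It equals $e_y.f$ in type $\pi$ and $f.e_x$ in type
$\iota$.
\item $g.f$ is admissible and $(g.f)^\sharp=g^\sharp.f^\sharp$.
\item $vf$ is admissible and $(vf)^\sharp=e_{vy}.vf^\sharp=vf^\sharp.e_{vx}$.
\item For any 2-cell $\omega:v\to w$ in $\cK$ we have
$(\omega x)^\sharp.va_x=wa_x.(\omega t)^\sharp x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds since the linear 2-cell $e_y.f$, respectively $f.e_x$, commutes
with the idempotents. For (2), in type $\pi$ we get
$e_z.g.f=g^\sharp.e_y.f=g^\sharp.f^\sharp$, and in type $\iota$ we get
$g.f.e_x=g.e_y.f^\sharp=g^\sharp.f^\sharp$. This 2-cell is linear.

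For (3), note that $ve_x.e_{vx}=e_{vx}$ because $e_x.a_x=a_x$, and that the
linear 2-cell $ve_x$ commutes with $e_{vx}$. So $e_{vy}.vf=e_{vy}.vf^\sharp$ in
type $\pi$, and $vf.e_{vx}=vf^\sharp.e_{vx}$ in type $\iota$. The two right
hand sides are equal and linear, since $vf^\sharp$ is linear. Part (4) follows
from $\omega x.va_x=wa_x.\omega tx$ and the linearity of $va_x$ and $wa_x$.
\end{proof}

By part (3), $vf^\sharp$ and $(vf)^\sharp$ are interchangeable whenever they
are composed, on either side, with a 2-cell of the form $h^\sharp$.

\begin{para}{\bf The 2-category $\W(\cK)$.}\label{p:W}
For parallel weak morphisms $(v,\xi)$, $(w,\psi)$ and a 2-cell $\omega:v\to w$
in $\cK$, the following are equivalent: $\omega x$ is admissible for every
action $x$; the 2-cell $\omega t$ is admissible; the equation
\begin{equation}\label{eq:2cell}
(\pi)\quad \psi.t'\omega=e_{wt}.\omega t.\xi,\qquad\qquad
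(\iota)\quad \omega t.\xi=a_{wt}.t'(\omega t.\xi.\eta'v)
\end{equation}
of the chosen type holds. Indeed, precomposing \eqref{eq:adm} for $\omega t$
with $t'v\eta$ gives \eqref{eq:2cell}. Whiskering \eqref{eq:2cell} by $x$ and
postcomposing with the linear 2-cell $wa_x$ gives \eqref{eq:adm} for
$\omega x$. We then say that $\omega$ is \emph{admissible for} $t$. This is the
case, in both types, if $\psi.t'\omega=\omega t.\xi$.

By Lemma \ref{lem:rules}, demimonads, weak morphisms and admissible 2-cells
form a 2-category $\W(\cK)$. We write $\W_\pi$ or $\W_\iota$ when the type
matters. The full sub-2-categories on the monads are those of
\cite[Corollary 1.4]{Bohm:wtm}.

All conditions in the definition are equations, so a 2-functor $F$ induces a
2-functor $\W(F)$. A 2-natural transformation $\gamma:F\to G$ induces
$\W(\gamma)$, with component $(\gamma_A,\gamma_AF\ol t)$ at $(A,t)$; here we
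use $(Gt)\gamma_A=\gamma_AFt$. Its naturality follows from
$v\ol t.\xi=\xi=\xi.\ol{t'}v$. Thus $\W$ is a 2-functor $\twoCat\to\twoCat$.
Identity monads define a 2-natural inclusion $\jj_\cK:\cK\to\W(\cK)$.
\end{para}

\section{The weak wreath product as the multiplication of a 2-monad}
\label{sec:monad}

We now construct the multiplication $\mm:\W^2\to\W$. We define it first on
actions. Its effect on 0-cells and 1-cells, and then its associativity, are
read off from free actions.

\begin{para}{\bf The 2-category $\W^{n+1}(\cK)$.}\label{p:Wn}
The forgetful 2-functor $\W(\cL)\to\cL$ is locally faithful for every $\cL$.
Hence equations between 2-cells in $\W^n(\cK)$ can be checked in $\cK$, and
induction gives the following description of $\W^{n+1}(\cK)$. A 0-cell consists
of demimonads $s_0,\dots,s_n$ on one object and 2-cells
$\lambda_{i,j}:s_js_i\to s_is_j$, for $i<j$, such that
\begin{itemize}
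\item[(a)] $(s_i,\lambda_{i,j})$ is a weak endomorphism of $s_j$, for $i<j$;
\item[(b)] $\mu_i$ and $\eta_i$ are admissible for $s_j$, for $i<j$;
\item[(c)] $\lambda_{i,j}$ is admissible for $s_k$, for $i<j<k$.
\end{itemize}
A 1-cell is a family of weak morphisms $(v,\xi_i):s_i\to s'_i$ in which $\xi_i$
is admissible for $s_j$ whenever $i<j$. A 2-cell is a 2-cell of $\cK$ which is
admissible for every $s_i$.

In type $\pi$, conditions (b) and (c) read
\begin{align*}
\lambda_{i,j}.s_j\mu_i&=e_{s_is_j}.\mu_is_j.s_i\lambda_{i,j}.\lambda_{i,j}s_i,\\
\lambda_{i,j}.s_j\eta_i&=e_{s_is_j}.\eta_is_j,\\
s_i\lambda_{j,k}.\lambda_{i,k}s_j.s_k\lambda_{i,j}&=
e_{s_is_js_k}.\lambda_{i,j}s_k.s_j\lambda_{i,k}.\lambda_{j,k}s_i ,
\end{align*}
where each idempotent belongs to the action of the last factor.
\end{para}

\begin{para}{\bf Double actions.}\label{p:double}
Take a 0-cell $\lambda:ts\to st$ of $\W^2(\cK)$. The symbols $a$, $e$, $\sharp$
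and the words linear and admissible refer to $t$ (or $t'$), unless we say
otherwise. A \emph{double action} is a $t$-action $x$ with an $s$-action
$b_x:sx\to x$ which is admissible. In other words, it is a 1-cell of
$\W^2(\cK)$ whose domain is a pair of identity monads with the identity law.
The idempotent $e^s_x:=b_x.\eta_sx$ is admissible. We put
\begin{equation}\label{eq:c}
c_x:=b_x^\sharp.sa_x:stx\to x,\qquad E_x:=(e^s_x)^\sharp .
\end{equation}
The 2-cell $c_x$ is linear, as both of its factors are. It satisfies
$e_x.c_x=c_x$ and, by Lemma \ref{lem:rules}(2), $E_x.c_x=c_x$.

The \emph{free} double action is $st$, with $a_{st}=s\mu_t.\lambda t$ and
$b_{st}=\mu_st$. We define
$$
\mu_{st}:=c_{st}=(\mu_st)^\sharp.sa_{st},\qquad
\eta_{st}:=(\eta_st)^\sharp.\eta_t,\qquad
\kappa:=E_{st}=(\ol st)^\sharp .
$$
\end{para}

\begin{lemma}\label{lem:0cell}
The triple $(st,\mu_{st},\eta_{st})$ is a demimonad with idempotent $\kappa$.
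For every double action $x$, the 2-cell $c_x$ is an action of it with
idempotent $E_x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rules}(2) and (3),
$b_x^\sharp.sb_x^\sharp=(b_x.sb_x)^\sharp=b_x^\sharp.(\mu_sx)^\sharp$. Using
the linearity of $c_x$, then this identity, and then Lemma \ref{lem:rules}(4),
we obtain
\begin{align*}
c_x.stc_x&=b_x^\sharp.s(a_x.tc_x)
=b_x^\sharp.sb_x^\sharp.ssa_x.sa_{st}x\\
&=b_x^\sharp.(\mu_sx)^\sharp.ssa_x.sa_{st}x
=b_x^\sharp.sa_x.(\mu_st)^\sharp x.sa_{st}x=c_x.\mu_{st}x .
\end{align*}
Again by Lemma \ref{lem:rules}(4),
$$
c_x.\eta_{st}x=b_x^\sharp.sa_x.(\eta_st)^\sharp x.\eta_tx
=b_x^\sharp.(\eta_sx)^\sharp.a_x.\eta_tx=E_x .
$$
For $x=st$ these say that $\mu_{st}$ is associative and
$\mu_{st}.\eta_{st}st=\kappa$. Since $(\eta_st)^\sharp$ is linear, we have
$a_{st}.t\eta_{st}=(\eta_st)^\sharp.\ol t=(\eta_st)^\sharp$, and therefore
$$
\mu_{st}.st\eta_{st}=(\mu_st)^\sharp.s(\eta_st)^\sharp
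=(\mu_st.s\eta_st)^\sharp=\kappa .
$$
Also $\kappa.\eta_{st}=(\ol st.\eta_st)^\sharp.\eta_t=\eta_{st}$ and
$\kappa.\mu_{st}=E_{st}.c_{st}=\mu_{st}$. So $st$ is a demimonad. Finally,
$c_x.\kappa x=c_x.stc_x.\eta_{st}stx=E_x.c_x=c_x$.
\end{proof}

Let $(v,\zeta,\xi):\lambda\to\lambda'$ be a 1-cell of $\W^2(\cK)$, where
$\zeta:s'v\to vs$ and $\xi:t'v\to vt$. Composing it with a double action $x$
gives a double action $vx$, with $b_{vx}=vb_x.\zeta x$.

\begin{lemma}\label{lem:1cell}
The 2-cell $\theta:=(\zeta t)^\sharp.s'\xi:s't'v\to vst$ makes $v$ a weak
morphism $st\to s't'$, and $c_{vx}=vc_x.\theta x$ for every double action $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rules},
$$
c_{vx}=vb_x^\sharp.(\zeta x)^\sharp.s'va_x.s'\xi x
=vb_x^\sharp.vsa_x.(\zeta t)^\sharp x.s'\xi x=vc_x.\theta x .
$$
Moreover $v\kappa.\theta=(v\ol st.\zeta t)^\sharp.s'\xi=\theta$. Taking $x=st$
we get $c_{vst}=v\mu_{st}.\theta st$ and $c_{vst}.s't'v\eta_{st}=\theta$. By
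Lemma \ref{lem:0cell}, $c_{vst}$ satisfies the two axioms of an action.
Precomposing them with $s't's't'v\eta_{st}$ and $s't'v\eta_{st}$, respectively,
gives the two axioms of a weak morphism for $\theta$.
\end{proof}

\begin{lemma}\label{lem:2cell}
If a 2-cell $f:x\to y$ between double actions is admissible for the $t$-actions
and for the $s$-actions, then it is admissible for $c_x$ and $c_y$.
\end{lemma}

\begin{proof}
We use \eqref{eq:adm} and Lemma \ref{lem:rules}. In type $\pi$ we have
$a_y.tf=f^\sharp.a_x$, so
$$
c_y.stf=b_y^\sharp.sf^\sharp.sa_x=(b_y.sf)^\sharp.sa_x
=(e^s_y.f.b_x)^\sharp.sa_x=E_y.f^\sharp.c_x=E_y.f.c_x .
$$
In type $\iota$ the 2-cell $g:=f.E_x=(f.e^s_x)^\sharp$ is linear, so
$$
f.c_x=(f.b_x)^\sharp.sa_x=\big(b_y.s(f.e^s_x)\big)^\sharp.sa_x
=b_y^\sharp.sg.sa_x=b_y^\sharp.sa_y.stg=c_y.st(f.E_x).
$$
In each case this is \eqref{eq:adm} for the actions of $st$.
\end{proof}

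\begin{theorem}\label{thm:monad}
In either type, the assignments $\lambda\mapsto st$,
$(v,\zeta,\xi)\mapsto(v,\theta)$ and $\omega\mapsto\omega$ define a 2-functor
$\mm_\cK:\W^2(\cK)\to\W(\cK)$ for every 2-category $\cK$, and $(\W,\mm,\jj)$ is
a strict 2-monad on $\twoCat$.
\end{theorem}

\begin{proof}
\emph{Functoriality.} By Lemma \ref{lem:1cell}, both $\mm(v'v)$ and
$\mm(v')\mm(v)$ induce the action $c_{v'vst}$ on $v'vst$. So they are equal by
\eqref{eq:recover}. Identity 1-cells are preserved for the same reason. If
$\omega$ is a 2-cell of $\W^2(\cK)$, then Lemma \ref{lem:2cell} applies to
$\omega st$, so $\omega$ is admissible for $st$ by Paragraph \ref{p:W}. Thus
$\mm_\cK$ is a 2-functor. It takes a double action $x$, regarded as a 1-cell,
to $(x,c_x)$.

\emph{Naturality.} The formulae defining $\mm$ are preserved by 2-functors. For
$\gamma:F\to G$, the component of $\W^2(\gamma)$ at $\lambda$ is
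$(\gamma_A,\gamma_AF\ol s,\gamma_AF\ol t)$. Its image under $\mm$ has the
2-cell part $\gamma_AF(\kappa.s\ol t)=\gamma_AF\kappa$, so it is the component
of $\W(\gamma)$ at $st$.

\emph{Unitality.} If $s$ is the identity monad on the 0-cell $(A,t)$ of
$\W(\cK)$ and $b_x$ is an identity, then $c_x=e_x.a_x=a_x$. If $t$ is an
identity monad and $\lambda$ and $a_x$ are identities, then $c_x=b_x$. Applied
to the free double action, these observations give the unit laws on 0-cells.
Applied to its image under a 1-cell, they give the unit laws on 1-cells, by
\eqref{eq:recover}.

\emph{Associativity.} Take a 0-cell of $\W^3(\cK)$ with demimonads $r,s,t$. Let
$x$ be a triple action of it, that is, a 1-cell from a triple of identity
monads. Denote its $r$-action by $d_x:rx\to x$.

The 2-functor $\mm_{\W(\cK)}$ keeps $a_x$, and equips $x$ with the $rs$-action
$e^s_x.d_x.e^s_{rx}.rb_x$. Hence $\mm_\cK\circ\mm_{\W(\cK)}$ equips it with
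\begin{equation}\label{eq:first}
(e^s_x.d_x.e^s_{rx}.rb_x)^\sharp.rsa_x:rstx\to x .
\end{equation}
The 2-functor $\W(\mm_\cK)$ keeps $d_x$, and equips $x$ with the $st$-action
$c_x$. The induced $st$-action on $rx$ is $c_{rx}$ by Lemma \ref{lem:1cell}.
Hence $\mm_\cK\circ\W(\mm_\cK)$ equips $x$ with
\begin{equation}\label{eq:second}
E_x.d_x.E_{rx}.rc_x=
(e^s_x)^\sharp.d_x^\sharp.(e^s_{rx})^\sharp.rb_x^\sharp.rsa_x .
\end{equation}
The four factors in the bracket of \eqref{eq:first} are admissible, so
\eqref{eq:first} and \eqref{eq:second} are equal by Lemma \ref{lem:rules}(2)
and (3).

Now let $x$ be the free triple action $rst$: the image of the free double
action $st$ under $r$, with $d_x=\mu_rst$. By Lemma \ref{lem:1cell},
$\W(\mm_\cK)$ takes it to the free double action of $r$ and $st$. It is also
the composite of the free double action $rs$ in $\W(\cK)$ with the 1-cell
$(t,\mu_t):(A,1)\to(A,t)$. So $\mm_{\W(\cK)}$ gives it the $rs$-action
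$\mu_{rs}t$, making it the free double action of $rs$ and $t$. Consequently,
for $x=rst$, \eqref{eq:first} and \eqref{eq:second} are the multiplications of
$(rs)t$ and $r(st)$. These demimonads are therefore equal, by Paragraph
\ref{p:demi}.

The two images of a 1-cell $v$ of $\W^3(\cK)$ induce on $vrst$ the actions
\eqref{eq:first} and \eqref{eq:second} for $x=vrst$. So they are equal by
\eqref{eq:recover}. Neither composite changes the 2-cells.
\end{proof}

For $1\le k\le n$ let
$\mm_k:=\W^{k-1}(\mm_{\W^{n-k}(\cK)}):\W^{n+1}(\cK)\to\W^n(\cK)$. This
2-functor multiplies $s_{k-1}$ and $s_k$. A \emph{multiple action} is a 1-cell
$(x,a_0,\dots,a_n)$ of $\W^{n+1}(\cK)$ from a tuple of identity monads; we
write $e_i$ for the idempotent of $a_i$. The \emph{free} one is
$S:=s_0\cdots s_n$, on which $s_j$ acts by passing through $s_0,\dots,s_{j-1}$
via the laws and then applying $\mu_j$.

\begin{corollary}\label{cor:assoc}
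All composites $\mm_{k_1}\circ\dots\circ\mm_{k_n}$, with $1\le k_i\le i$, are
equal to one 2-functor $\MM:\W^{n+1}(\cK)\to\W(\cK)$. In type $\pi$, it takes a
multiple action $x$ to the action
\begin{equation}\label{eq:closed}
e_n.\,\cdots\,.e_1.a_0.s_0a_1.s_0s_1a_2.\,\cdots\,.s_0\cdots s_{n-1}a_n:Sx\to x,
\end{equation}
whose idempotent is $e_n.\,\cdots\,.e_1.e_0$. For the free multiple action,
these are the multiplication and the idempotent of the product demimonad $S$.
\end{corollary}

\begin{proof}
The first claim is the generalized associativity law of a monad. The others
follow by induction, writing $\MM$ as $\mm_\cK$ preceded by the 2-functor $\MM$
for $n$ demimonads in $\W(\cK)$. The inductive step is \eqref{eq:c} with
$f^\sharp=e_n.f$. Free actions go to free actions as in the proof of Theorem
\ref{thm:monad}.
\end{proof}

\begin{theorem}\label{thm:compare}
There are 2-functors $I:\Wdl^{(n)}(\ocK)\to\ol{\W_\pi^{n+1}(\cK)}$, injective
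on 0-cells and 1-cells and locally fully faithful, and 2-natural isomorphisms
$\varphi:\ol{\mm_k}\circ I\to I\circ C_k$ such that $\ol\MM\varphi$ is an
identity. Consequently
$$
I\circ C_{k_1}\circ\dots\circ C_{k_n}=\ol\MM\circ I
$$
for all $1\le k_i\le i$. In particular, \cite[Theorem 2.10]{Bohm:iter} follows.
\end{theorem}

\begin{proof}
\emph{The 2-functor $I$.} Consider a 0-cell of $\Wdl^{(n)}(\ocK)$. The first
equation in \eqref{eq:mult} gives condition (a) of Paragraph \ref{p:Wn}, the
second gives (b) for $\mu_i$, and \eqref{eq:YB} gives (c). For a Street law we
have $e_{st}=L=R$ and $\lambda.t\eta_s=R.\eta_st$, which is (b) for $\eta_i$.

For a 1-cell, the unitality condition $\xi_j.\eta'_jv=\ol v\eta_j$ gives
$e_{vx}=\ol ve_x$ for every $s_j$-action $x$. Hence \eqref{eq:wdl1} says that
$\xi_i$ is admissible for $s_j$. For the same reason, for a 2-cell $\omega$ of
$\ocK$ equation \eqref{eq:2cell} reduces to the axiom of a monad
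transformation. So we may let $I$ keep the 0-cells and 2-cells, and take
$((v,\ol v),\xi_i)$ to $((v,\xi_i),\ol v)$. It has the stated properties.

\emph{The isomorphism $\varphi$.} We use the notation of Paragraph
\ref{p:bohm}. For a 0-cell $X$ put $Y:=\mm_kIX$ and $Y':=IC_kX$. We have
$\kappa=\ol\lambda$ and
$\mu_{st}=\ol\lambda.\mu_s\mu_t.s\lambda t=\mu_s\mu_t.s\lambda t$, so $Y$ and
$Y'$ have the same demimonads. For a 1-cell, Lemma \ref{lem:1cell} produces
$v\ol\lambda.\xi_{k-1}t.s'\xi_k$, as does $C_k$. For $i<k-1$ the new law in $Y$
is $e_{s_ist}.\Theta_i$. It equals $\Theta_i.\ol\lambda s_i$, since $\Theta_i$
is $t$-linear by \eqref{eq:mult} and \eqref{eq:YB}. The only remaining
difference is that, for $j>k$, the law is $\Lambda_j$ in $Y$ and
$\Lambda_j.s_j\ol\lambda$ in $Y'$.

Let $\varphi_X$ consist of the identity 1-cell and the idempotents of the $n$
demimonads. To see that this is a 1-cell both $Y\to Y'$ and $Y'\to Y$, we must
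check that $\ol\lambda$ is admissible for $s_j$, $j>k$, between the two
structures on $st$, in both directions. For an $s_j$-action $x$, put
$d:=\ol\lambda x$. The two $s_j$-actions on $stx$ are $a$ and $a'=a.s_jd$, with
idempotents $e$ and $e'=e.d$. As $Y$ is a 0-cell, $a.s_jd=e.d.a$. This implies
$a.s_jd=e.d.a'$ and $a'.s_jd=e'.d.a$, as required.

Composition with $\varphi_X$ changes no component of a 1-cell. Hence the two
1-cells just found are mutually inverse, and $\varphi$ is 2-natural.

\emph{The image of $\varphi$.} Now put
$d:=s_0\cdots s_{k-2}\ol\lambda s_{k+1}\cdots s_n$. The free multiple actions
of $Y$ and $Y'$ differ only in the actions of $s_j$ for $j>k$, where
$e'_j=e_j.d$. We have $d.e'_j=e'_j$, because $\Lambda_j.s_j\ol\lambda$ is a
2-cell of $\ocK$ with codomain $(st,\ol\lambda)s_j$. The idempotent $e_*$ of
the action of $st$ also satisfies $d.e_*=e_*$. Therefore
$$
e'_n.\,\cdots\,.e'_{k+1}.e_*=e_n.\,\cdots\,.e_{k+1}.e_* ,
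$$
and by Corollary \ref{cor:assoc} the demimonads $\MM Y=(S,\mu,\eta)$ and
$\MM Y'=(S,\mu',\eta')$ have the same idempotent $\ol S$.

Write $\MM\varphi_X=(1,\theta)$. The image under $\varphi_X$ of the free
multiple action of $Y$ has unchanged actions $a_i$, and \eqref{eq:closed}
depends on these only. So $(1,\theta)$ induces the action $\mu$ on $S$, and
$\theta=\mu.S\eta=\ol S$ by \eqref{eq:recover}. Multiplicativity of $\theta$
now gives $\mu=\mu'$. Thus $\MM Y=\MM Y'$ and $\MM\varphi_X$ is the identity.
We conclude that
$\ol\MM\circ I=\ol\MM\circ\ol{\mm_k}\circ I=\ol\MM\circ I\circ C_k$, and the
displayed equality follows by induction on $n$.
\end{proof}

\begin{para}{\bf Passing from demimonads to monads.}\label{p:split}
If idempotent 2-cells split in $\cK$, then they split in $\W(\cK)$. To see
this, let $d$ be an admissible idempotent on a $t$-action $(y,a)$, let $e=e_y$,
and let $p:y\to z$ and $\sigma:z\to y$ split $d$. Put $a_z:=p.a.t\sigma$. We
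have $a.td.ta=d^\sharp.a.\mu y$, where $d^\sharp.a$ is $a.td$ in type $\pi$ and
$d.a$ in type $\iota$. In both cases it follows that $a_z$ is an action.
Equation \eqref{eq:adm} for $d$, precomposed with $t\sigma$ or postcomposed
with $p$, is \eqref{eq:adm} for $\sigma$ or for $p$. Applying this to the
actions $vx$, and using \eqref{eq:recover}, we see that a splitting
$(p,\sigma)$ in $\cK$ of an idempotent on $(v,\xi)$ is a splitting in
$\W(\cK)$, with the structure $pt.\xi.t'\sigma$.

A splitting of the idempotent of a demimonad in $\cL$ gives a monad, which is
isomorphic to it in $\W(\cL)$ via $(1,p)$ and $(1,\sigma)$. Apply this to $s_i$
in $\cL=\W^{n-i}(\cK)$, and transport $s_0,\dots,s_{i-1}$ along the
isomorphism. In this way every 0-cell of $\W^{n+1}(\cK)$ is isomorphic to one
which consists of monads. Since 2-functors preserve isomorphisms, we may split
the idempotent after each multiplication, and all bracketings then give
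isomorphic monads in $\cK$.
\end{para}

\section{Iteration without unit axioms}\label{sec:nounit}

In this section the laws are only assumed to satisfy \eqref{eq:mult} and
\eqref{eq:YB}. We work in $\ocK$ and denote its 1-cells by single letters. An
idempotent $\eps$ on a 1-cell $q$ of $\ocK$ has a canonical splitting
$(q,\eps)$. We call $\eps:(q,\eps)\to q$ the \emph{inclusion}. It is a split
monomorphism, so it remains monic after whiskering.

\begin{para}{\bf The 2-category $\Mul^{(n)}(\ocK)$.}\label{p:sem}
A \emph{semimonad} is an endo-1-cell with an associative multiplication. Let
$\Sem$ be defined like $\Mnd$, with everything concerning units omitted. A
0-cell of $\Sem^{n+1}(\ocK)$ consists of semimonads $s_0,\dots,s_n$ and 2-cells
$\lambda_{i,j}$ satisfying \eqref{eq:mult} and \eqref{eq:YB}. A 1-cell consists
of $v$ and 2-cells $\xi_i:s'_iv\to vs_i$ with
\begin{equation}\label{eq:sem1}
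v\mu_i.\xi_is_i.s'_i\xi_i=\xi_i.\mu'_iv,\qquad
v\lambda_{i,j}.\xi_js_i.s'_j\xi_i=\xi_is_j.s'_i\xi_j.\lambda'_{i,j}v .
\end{equation}
A 2-cell $\omega:(v,\xi_i)\to(w,\psi_i)$ satisfies
$\psi_i.s'_i\omega=\omega s_i.\xi_i$ for all $i$. We denote by
$\Mul^{(n)}(\ocK)$ the full sub-2-category on those 0-cells in which every
$s_i$ has a unit, that is, is a monad in $\ocK$.

The usual composition of monads \cite{Beck,Street:ftm} does not use the units
to handle the multiplications. It gives a 2-functor $B:\Sem^2\to\Sem$, which
takes $\lambda:ts\to st$ to $st$ with the multiplication
$m:=\mu_s\mu_t.s\lambda t$, and takes $(v,\zeta,\xi)$ to
$\theta:=\zeta t.s'\xi$. For instance, by \eqref{eq:sem1},
\begin{align*}
vm.\theta st.s't'\theta
&=v\mu_s\mu_t.\zeta stt.s'(v\lambda.\xi s.t'\zeta)t.s't's'\xi\\
&=(v\mu_s.\zeta s.s'\zeta)t.s's'(v\mu_t.\xi t.t'\xi).s'\lambda't'v
=\theta.m'v .
\end{align*}
Hence there are 2-functors
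$B_k:=\Sem^{k-1}(B_{\Sem^{n-k}(\ocK)}):\Sem^{n+1}(\ocK)\to\Sem^n(\ocK)$, whose
new laws are \eqref{eq:complaws}. They satisfy
\begin{equation}\label{eq:BB}
B_k\circ B_k=B_k\circ B_{k+1}\qquad(1\le k<n).
\end{equation}
Indeed, writing $r,s,t$ for $s_{k-1},s_k,s_{k+1}$, both sides give $rst$ the
multiplication
$\mu_r\mu_s\mu_t.r\lambda_{r,s}\lambda_{s,t}t.rs\lambda_{r,t}st$, and both pass
any other 1-cell through $rst$ one factor at a time.
\end{para}

\begin{para}{\bf Corners.}
Let $(q,m)$ be a semimonad in $\ocK$. An \emph{idempotent element} is a 2-cell
$u:1\to q$ with $m.uu=u$. By associativity, $L_u:=m.uq$ and $R_u:=m.qu$ are
then commuting idempotents. Put $\eps_u:=L_u.R_u$. Then $(q,\eps_u)$ is a monad
in $\ocK$, with multiplication $m.\eps_u\eps_u$ and unit $u$, and its inclusion
into $q$ preserves the multiplication. We call it the \emph{corner} of $q$ at
$u$. For an algebra it is $uqu$.
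\end{para}

For $\lambda:ts\to st$ satisfying \eqref{eq:mult}, the 2-cells
$$
\ell:=s\mu_t.\lambda t:tst\to st,\qquad \rho:=\mu_st.s\lambda:sts\to st
$$
are an associative left $t$-action and an associative right $s$-action. Again
by \eqref{eq:mult},
\begin{equation}\label{eq:mlam}
m.\lambda st=\ell.t\mu_st,\qquad m.st\lambda=\rho.s\mu_ts .
\end{equation}
None of this requires units.

\begin{lemma}\label{lem:u}
If $\lambda:ts\to st$ is a multiplicative law between monads, then
$u:=\lambda.\eta_t\eta_s$ is an idempotent element of $st$. Moreover $L_u$ and
$R_u$ are the 2-cells $L=\ell.\eta_tst$ and $R=\rho.st\eta_s$ of \eqref{eq:LR},
and $L.\ell=\ell$, $R.\rho=\rho$.
\end{lemma}

\begin{proof}
Inserting units into \eqref{eq:mlam} gives $m.ust=L$ and $m.stu=R$. By
associativity of $\ell$ we have $L.\ell=\ell.\mu_tst.\eta_ttst=\ell$, and
symmetrically $R.\rho=\rho$. Since $\lambda=\ell.ts\eta_t$, the 2-cell $u$
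factors through $\ell$. So $m.uu=L.u=u$.
\end{proof}

We define the \emph{weak wreath product} of $s$ and $t$ to be the corner of
$st$ at $u$, and write $\eps=L.R$ for its idempotent. The next lemma is what
allows us to iterate it.

\begin{lemma}\label{lem:inv}
For any 1-cell $(v,\zeta,\xi):\lambda\to\lambda'$ of $\Mul^{(1)}(\ocK)$, the
2-cell $\theta=\zeta t.s'\xi$ restricts to the corners:
$v\eps.\theta.\eps'v=\theta.\eps'v$.
\end{lemma}

\begin{proof}
Using first the left and then the right equation in \eqref{eq:sem1}, we find
\begin{align*}
\theta.\ell'v&=vs\mu_t.(\zeta t.s'\xi.\lambda'v)t.t's'\xi
=v\ell.\xi st.t'\theta,\\
\theta.\rho'v&=v\mu_st.\zeta st.s'(\zeta t.s'\xi.\lambda'v)
=v\rho.\theta s.s't'\zeta .
\end{align*}
The idempotent $\eps'=L'.R'=R'.L'$ factors through $\ell'$ and through $\rho'$.
Hence $\theta.\eps'v$ factors through $v\ell$ and through $v\rho$. By Lemma
\ref{lem:u} it is fixed by both $vL$ and $vR$.
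\end{proof}

\begin{proposition}\label{prop:D}
For $1\le k\le n$ there is a 2-functor
$D_k:\Mul^{(n)}(\ocK)\to\Mul^{(n-1)}(\ocK)$ which replaces $s=s_{k-1}$ and
$t=s_k$ by their weak wreath product $(st,\eps)$. The new laws are
$\Theta_i.\eps s_i$ and $\Lambda_j.s_j\eps$. In a 1-cell it replaces
$\xi_{k-1}$ and $\xi_k$ by $\xi_{k-1}t.s'\xi_k.\eps'v$. All other data are
unchanged.
\end{proposition}

\begin{proof}
We claim that all 2-cells produced by $B_k$ restrict to the corners. For the
component of a 1-cell this is Lemma \ref{lem:inv}. For $i<k-1$, the triple
$(s_i,\lambda_{i,k-1},\lambda_{i,k})$ is a 1-cell $\lambda\to\lambda$ by
\eqref{eq:mult} and \eqref{eq:YB}, so the same lemma applies to $\Theta_i$.
Reversing the 1-cells of $\cK$ and the order of the monads preserves
\eqref{eq:mult}, \eqref{eq:YB}, $m$, $u$ and $\eps$. It turns $\Lambda_j$ into
a 2-cell of the form $\Theta_i$. This proves the claim.

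The data in the statement are these restrictions, so they commute with the
inclusions. Take any equation required of a 0-cell, 1-cell or 2-cell, or for
the preservation of composites and identities. Postcomposed with the
inclusions, it becomes the corresponding equation for $B_k$, precomposed with
the inclusions. As the inclusions are monic, the required equation holds.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $q$ be a semimonad with an idempotent element $u$, and let $t$ be a monad.
Suppose that $\Lambda:tq\to qt$ satisfies \eqref{eq:mult} and
$\eps_ut.\Lambda.t\eps_u=\Lambda.t\eps_u$. Then the weak wreath product of
$(q,\eps_u)$ and $t$, along $\Lambda.t\eps_u$, is equal to the corner of $qt$
at $w:=\Lambda.\eta_tu$.
\end{lemma}

\begin{proof}
The multiplication of $(q,\eps_u)t$ is the restriction of that of $qt$, and its
idempotent element from Lemma \ref{lem:u} is $w$. So the weak wreath product
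has the idempotent $L_w.R_w.\eps_ut$, the unit $w$, and the restricted
multiplication. As $L_w$ and $R_w$ commute, it suffices to show that
$$
L_w.L_ut=L_w\qquad\text{and}\qquad R_w.R_ut=R_w .
$$
By \eqref{eq:mlam} for $\Lambda$, we have
$$
L_w=\ell.\eta_tqt.L_ut,\qquad R_w=\rho.qtu=\mu_qt.q(\Lambda.tu).
$$
The first required equality follows since $L_u$ is idempotent. For the second,
associativity gives $\mu_q.R_uq=\mu_q.qL_u$. Since $u=\eps_u.u$, the hypothesis
on $\Lambda$ gives $L_ut.\Lambda.tu=\Lambda.tu$. Therefore
$$
R_w.R_ut=\mu_qt.R_uqt.q(\Lambda.tu)=\mu_qt.q(L_ut.\Lambda.tu)=R_w .
\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:nounit}
For any 2-category $\cK$, the composite
$$
D_{k_1}\circ\dots\circ D_{k_n}:\Mul^{(n)}(\ocK)\to\Mul^{(0)}(\ocK)
$$
is the same for all choices of $1\le k_i\le i$. It takes monads
$s_0,\dots,s_n$, with any laws satisfying \eqref{eq:mult} and \eqref{eq:YB}, to
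the corner of the semimonad $s_0\cdots s_n$ at the idempotent element
$$
1\xrightarrow{\ \eta_n\cdots\eta_0\ }s_n\cdots s_0\longrightarrow s_0\cdots s_n ,
$$
where the second arrow reverses the order using each law once.
\end{theorem}

\begin{proof}
We first show that $D_k\circ D_k=D_k\circ D_{k+1}$ for $1\le k<n$. Write
$r,s,t$ for $s_{k-1},s_k,s_{k+1}$. By Lemma \ref{lem:corner} with $q=rs$, the
left hand side replaces these monads by the corner of $rst$ at
$$
r\lambda_{s,t}.\lambda_{r,t}s.t\lambda_{r,s}.\eta_t\eta_s\eta_r .
$$
By the same lemma with the 1-cells reversed and $q=st$, the right hand side
replaces them by the corner of $rst$ at
$$
\lambda_{r,s}t.s\lambda_{r,t}.\lambda_{s,t}r.\eta_t\eta_s\eta_r .
$$
The two semimonads $rst$ agree by \eqref{eq:BB}, and the two elements agree by
\eqref{eq:YB}. So the corners are equal. All other data, of 0-cells and of
1-cells, are restrictions to this corner of the data given by the two sides of
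\eqref{eq:BB}. Since the inclusion is monic, they agree as well.

Independence of the $k_i$ now follows by induction on $n$, the case $n=1$ being
trivial. For $j<n$ let $N_j$ be the unique composite defined on
$\Mul^{(j)}(\ocK)$, with $N_0$ the identity. Then, for $1\le k<n$,
$$
N_{n-1}\circ D_k=N_{n-2}\circ D_k\circ D_k
=N_{n-2}\circ D_k\circ D_{k+1}=N_{n-1}\circ D_{k+1}.
$$

To compute the value, take all $k_i=1$. Suppose that after $j-1$ steps the
first monad is the corner of $q=s_0\cdots s_{j-1}$ at an element $u_{j-1}$,
where $u_0=\eta_0$. By construction, its law with $s_j$ is the restriction of
the 2-cell $\Lambda:s_jq\to qs_j$ which passes $s_j$ through the factors of
$q$. By Lemma \ref{lem:corner}, the next step gives the corner of $qs_j$ at
$u_j:=\Lambda.\eta_ju_{j-1}$. The element $u_n$ is the one in the statement.
\end{proof}

\begin{para}{\bf The laws of Street and of Garner.}
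For a Street law, $\eps=L=R=\ol\lambda$ and $m.\eps\eps=m$. So $D_k$ agrees
with $C_k$ on the 0-cells of $\Wdl^{(n)}(\ocK)$.

For a Garner law, $R$ is an identity and $u=\eta_s\eta_t$, and the corner is
the weak composite of \cite{Garner}. If all $\lambda_{i,j}$ are Garner laws,
then $\Lambda_j.s_ju=us_j$ and $\Theta_i.\eps\eta_i=\eta_i\eps$. So $D_k$
produces Garner laws again. If idempotents split in $\cK$, each corner may be
replaced by an isomorphic monad in $\cK$. Thus Theorem \ref{thm:nounit} extends
the associativity theorem of \cite{Goy} to any number of monads in any
2-category. It applies equally to the mirror images of Garner laws, called
coweak in \cite{Goy:thesis}, and to families in which these kinds are mixed.
\end{para}

\section{Examples from hyperspaces, partial actions and Lie algebras}
\label{sec:ex}

\begin{para}{\bf Two powersets and the ultrafilter monad.}
Let $P$ be the powerset monad and $\beta$ the ultrafilter monad on sets. There
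are Garner laws $\beta P\to P\beta$ and $\lambda:PP\to PP$ \cite{Garner}, where
$$
\lambda(\mathcal A)=\Big\{B\subseteq\bigcup\mathcal A\ \Big|\ B
\text{ meets every }A\in\mathcal A\Big\}.
$$
Take $(s_0,s_1,s_2)=(P,P,\beta)$. Aristote \cite{Aristote} found that
\eqref{eq:YB} fails here, although $\lambda$ lifts to compact Hausdorff spaces
in a weak sense. We verify his observation in the form we need: these data are
a 0-cell of $\W_\pi^3(\mathsf{Cat})$.

Only condition (c) of Paragraph \ref{p:Wn} is in question. By Paragraph
\ref{p:W} it suffices to check that $\lambda_X$ is of type $\pi$ for every
$\beta$-algebra $X$, that is, for every compact Hausdorff space. We use two
known facts. First, $e_{PX}$ is the closure operator, and it splits, by linear
maps, through the Vietoris space $VX$ of closed subsets \cite{Garner}. Second,
the formula for $\lambda$, with $B$ ranging over closed sets, defines a
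continuous map $\lambda^V:VVX\to VVX$ \cite{GPA}.

By the first fact and $e_{PPX}=e_{PPX}.Pe_{PX}$, the idempotent $e_{PPX}$ is
split by linear maps $p:PPX\to VVX$ and $\sigma:VVX\to PPX$. Here $\sigma$ is
the inclusion, and $p(\mathcal A)$ is the closure in $VX$ of
$\{\operatorname{cl}A\mid A\in\mathcal A\}$. If $p.\lambda=\lambda^V.p$, then
$e_{PPX}.\lambda=\sigma.\lambda^V.p$ is linear, as required.

The closed family $\lambda^V(p(\mathcal A))$ consists of the closed sets
$B\subseteq\operatorname{cl}\bigcup\mathcal A$ which meet
$\operatorname{cl}A$ for every $A\in\mathcal A$. So it contains
$p(\lambda(\mathcal A))$. Conversely, take such a $B$. A basic neighbourhood of
it consists of the closed sets which lie in an open set $U$ and meet open sets
$U_1,\dots,U_l$. Choose an open $U'\supseteq B$ with
$\operatorname{cl}U'\subseteq U$. Then $B':=U'\cap\bigcup\mathcal A$ meets
every $A\in\mathcal A$ and every $U_i$. So $B'\in\lambda(\mathcal A)$, and
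$\operatorname{cl}B'$ lies in the neighbourhood. Hence
$B\in p(\lambda(\mathcal A))$.

If \eqref{eq:YB} held, then $\lambda_X$ would be linear and would commute with
$e_{PPX}$. But for $X=[0,1]$ this idempotent fixes $\{X\}$ and does not fix
$\lambda(\{X\})$, the family of all non-empty subsets. So neither
\cite{Bohm:iter}, nor \cite{Goy}, nor Theorem \ref{thm:nounit} applies. By
Corollary \ref{cor:assoc}, both products $(PP)\beta$ and $P(P\beta)$ exist
nevertheless, and they are equal. Their idempotent first closes a family under
non-empty unions and then applies $\sigma.p$.
\end{para}

\begin{para}{\bf Partial actions.}
In the remaining examples $\cK$ is the monoidal category of vector spaces,
treated as strict. Let a bialgebra $H$ act partially on an algebra $T$ from the
right, in the sense of Caenepeel and Janssen \cite{CJ}. In Sweedler notation,
$$
a\cdot1=a,\qquad(ab)\cdot h=(a\cdot h_1)(b\cdot h_2),\qquad
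(a\cdot h)\cdot g=(a\cdot hg_1)(1\cdot g_2).
$$
Put $\lambda(a\ox h):=h_1\ox a\cdot h_2$. By the second axiom $(H,\lambda)$ is
a weak endomorphism of $T$, and by the first the unit of $H$ is admissible. For
the multiplication of $H$, both sides of \eqref{eq:2cell}$(\iota)$ take
$a\ox h\ox g$ to $h_1g_1\ox(a\cdot h_2g_2)(1\cdot g_3)$. So $\lambda$ is a
0-cell of $\W_\iota^2(\cK)$, and its product is the partial smash product. The
second equation in \eqref{eq:mult} holds only if $(a\cdot h)\cdot g=a\cdot hg$
for all $a,h,g$.
\end{para}

\begin{para}{\bf The Harish-Chandra projection.}
Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a
triangular decomposition of a non-zero complex semisimple Lie algebra. Put
$$
s_0=U(\mathfrak n_-\oplus\mathfrak h),\qquad s_1=\mathbb C,\qquad
s_2=U(\mathfrak n_+).
$$
Let $p$ be the algebra endomorphism of $s_0$ which kills $\mathfrak n_-$ and
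fixes $\mathfrak h$, and let $q$ be the algebra endomorphism of $s_2$ which
kills $\mathfrak n_+$. Both are idempotent, so $\lambda_{0,1}:=p$ and
$\lambda_{1,2}:=q$ are multiplicative laws. Let $\lambda_{0,2}$ be the
distributive law of the factorization $U(\mathfrak g)\cong s_0\ox s_2$. Both
sides of \eqref{eq:YB} take $c\ox a$ to $p(a)\ox q(c)$; for the left hand side
this uses that $\mathfrak n_+$ is an ideal in $\mathfrak h\oplus\mathfrak n_+$.
So we have a 0-cell of $\Mul^{(2)}(\ocK)$.

In either type, admissibility of $\eta_1$ for $s_2$ would force $q$ to be the
identity. After reversing the 1-cells, the corresponding condition would force
$p$ to be the identity. So Section \ref{sec:monad} does not apply to this
example, and a fortiori neither do \cite{Bohm:iter} and \cite{Goy}.

The idempotent element of Theorem \ref{thm:nounit} is $u=1\ox1$, with
$L_u=p\ox s_2$ and $R_u=s_0\ox q$. Thus $\eps_u=p\ox q$ is the Harish-Chandra
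projection, and the weak wreath product is $U(\mathfrak h)$. For
$\mathfrak{sl}_2$ with its standard basis $e,h,f$, the semimonad $s_0s_1s_2$
has $(1\ox e)(f\ox1)=h\ox1$, while $\eps_u(1\ox e)=0$. So the projection onto
the corner is not multiplicative. This is why Section \ref{sec:nounit} argues
with the inclusions throughout.
\end{para}

\end{document}
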